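\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ham}{\mathit{Ham}}
\newcommand{\Int}{\mathrm{int}}

\title[Fixed points of symplectic homeomorphisms]{Fixed points of symplectic homeomorphisms\\ in a given mapping class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension at least four, the minimal number of fixed points in the $C^0$-closure of a Hamiltonian isotopy class of symplectomorphisms is a count of Nielsen classes. For iterated Dehn twists that number is at most one, which answers a question of Jeffs, Yao and Zhao.
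\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $(M,\omega)$ be a compact connected symplectic manifold, possibly with boundary, and $\phi$ a symplectomorphism without fixed points on $\partial M$. Write $\Ham$ for the group generated by Hamiltonians with compact support in $\Int(M)$. We consider the Hamiltonian isotopy class
\begin{equation}
[\phi] = \{ g\phi \;:\; g \in \Ham \},
\end{equation}
as well as its closure $\overline{[\phi]}$ in the group of homeomorphisms of $M$, with the $C^0$-topology. Whenever fixed point Floer cohomology is defined, it gives the bound
\begin{equation} \label{eq:floer}
\# \mathrm{Fix}(f) \geq \mathrm{rank}\, \mathit{HF}^*(\phi) \quad \text{for nondegenerate $f \in [\phi]$.}
\end{equation}
This can be much stronger than anything provided by topology. In four dimensions, the even powers $\tau^{2k}$ of a Dehn twist are smoothly isotopic to the identity, while the rank of their Floer cohomology can grow with $k$. Jeffs, Yao and Zhao \cite{jyz} study that situation. They ask whether the $C^0$-closure of the component of $\tau^{2k}$ contains a map with fewer fixed points than the rank of Floer cohomology; and if so, what the minimal number is.

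We will answer this for an arbitrary $\phi$. Recall that fixed points $p,q$ of a map $f$ lie in the same Nielsen class if some path $\alpha$ from $p$ to $q$ is homotopic to $f\alpha$ relative to its endpoints. Set
\begin{equation}
\nu(\phi) = \min_{f \in [\phi]} \#\{\text{nonempty Nielsen classes of $f$}\}.
\end{equation}

\begin{thm} \label{th:main}
Suppose that $\dim(M) \geq 4$. Then the minimal number of fixed points of an element of $\overline{[\phi]}$ is $\nu(\phi)$. The minimum is attained by a homeomorphism which is a symplectic diffeomorphism away from its fixed points, and which is joined to $\phi$ by a path in $\overline{[\phi]}$.
\end{thm}

In particular, on a simply connected manifold the minimum is $0$ or $1$, for every $\phi$. For Dehn twists, no assumption on the fundamental group is needed.

\begin{cor} \label{th:twist}
Suppose that $\dim(M) \geq 4$. Take a product of arbitrary powers of Dehn twists along disjoint Lagrangian spheres, and let $\phi$ be a small symplectic perturbation of it which has no fixed points on $\partial M$. Then $\overline{[\phi]}$ contains a map with at most one fixed point. If $\mathit{HF}^*(\phi)$ is defined and nonzero, the minimal number is exactly one.
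\end{cor}

The construction can also be applied to finitely many iterates at once.

\begin{thm} \label{th:periodic}
Let $M$ be closed and simply connected, with $\dim(M) \geq 4$. For any $\phi$ and any $N \geq 1$, there is an $f \in \overline{[\phi]}$ such that each of $f,f^2,\dots,f^N$ has exactly one fixed point.
\end{thm}

Here $f$ depends on $N$; we make no claim about all periods simultaneously.

\subsection{Past work}
The topological model for Theorem \ref{th:main} is Wecken's theorem \cite{wecken, jiang}. It says that a self-map of a compact manifold of dimension at least three is homotopic to one which has a single fixed point in each Nielsen class of nonzero index, and no others. In our setting, a class of index zero may still be impossible to remove, which is the reason for using $\nu(\phi)$ instead of the Nielsen number.

The closest earlier result is due to Buhovsky, Humili\`ere and Seyfaddini \cite{bhs}, who proved that every closed connected symplectic manifold of dimension at least four has a Hamiltonian homeomorphism with a single fixed point. That is the case $\phi = \mathrm{id}$ of Theorem \ref{th:main}. They start with the flow of a $C^2$-small Morse function, perturb it so that it acquires an invariant tree containing all fixed points, and then collapse the tree. We follow the same two-step plan. The collapsing argument is theirs. So is the method of moving a curve one short piece at a time, which is a version of the quantitative $h$-principle of Buhovsky and Opshtein \cite{bo}. The restriction on the dimension is necessary, since Hamiltonian homeomorphisms of closed surfaces satisfy the Arnol'd conjecture \cite{matsumoto}. For recent work on smooth Hamiltonian diffeomorphisms with very few fixed points, see \cite{onetwo}.

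In the opposite direction, a substantial part of Floer theory survives $C^0$-limits. On closed aspherical manifolds, barcodes extend to Hamiltonian homeomorphisms \cite{bhs2}. Jannaud \cite{jannaud} used barcodes to show that, in suitable Liouville domains, the iterates of a squared Dehn twist remain distinct in the $C^0$ symplectic mapping class group; see also \cite[Section 8.6]{ksw}. Corollary \ref{th:twist} says that those classes are not distinguished by their minimal numbers of fixed points.

\subsection{Contents of this paper}
Near the identity, every arc is almost invariant, and a small correction makes it invariant. For a general $\phi$, the image of an arc has to be brought back across a large distance, and the problem is to do that without creating new fixed points. Our solution is to control the direction of the correction rather than its size. A homotopy between the arc and its image is made up of one-dimensional tracks. We arrange that every point of $M$, whether it lies on the arc or not, moves approximately along those tracks. A general position argument then rules out short periodic orbits.

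Section \ref{sec:arcs} collects elementary facts about arcs and trees. These go back to \cite{bhs}, and we include proofs of the versions that we need. Section \ref{sec:invariant} contains the main construction, and the results stated above are derived in Section \ref{sec:conclusion}. Readers who are only interested in fixed points can set $N = 1$ throughout. From now on, $\dim(M) \geq 4$. ``General position'' refers to the multijet transversality theorem \cite{gg}, with the Whitney topology if the domain is noncompact.

\section{Arcs and trees\label{sec:arcs}}

If one keeps the ends of an arc fixed, the only symplectic obstruction to moving it is an area. In dimension at least four, any amount of area can be stored in an arbitrarily small ball. This section draws the consequences.

\subsection{Coils}
Near a point of an embedded arc, choose Darboux coordinates $(x_1,y_1,x_2,y_2,\dots)$ in which the arc is the $x_1$-axis. Let $\xi,\eta$ be functions supported in a short interval, with $\int \xi\, d\eta = 1$. For $a \in \bR$ and $b \in [0,1]$, we can replace the axis by
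\begin{equation} \label{eq:coil}
x_1 \longmapsto (x_1,\, 0,\, b\,\xi(x_1),\, a\,\eta(x_1),\, 0,\dots,0).
\end{equation}
This is always embedded, and the integral of $\sum x_i\, dy_i$ over it is $ab$. Given a bound on $|a|$, the modification can be kept inside any neighbourhood of our point. To see that, take $\xi$ and $\eta$ to be multiples of $\rho(x_1)\cos(kx_1)$ and $\rho(x_1)\sin(kx_1)$, for a bump function $\rho$; as $k \rightarrow \infty$, both amplitudes can be chosen of order $k^{-1/2}$.

\subsection{Moving an arc}
Call a set \emph{thin} if it is a countable union of points and smooth arcs. By the area of a homotopy between paths, we mean the integral of $\omega$ over it.

\begin{lemma} \label{th:arc}
Let $U \subset \Int(M)$ be open, and $\gamma_0,\gamma_1: [0,1] \rightarrow U$ smooth embeddings which agree near the endpoints. Suppose that they are homotopic in $U$, relative to the endpoints, by a homotopy of area zero. Let $E \subset U$ be a closed thin subset, which contains the endpoints and is otherwise disjoint from both arcs. Then there is a Hamiltonian with compact support in $U \setminus E$, whose time-one map takes $\gamma_0$ to $\gamma_1$.
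\end{lemma}

\begin{proof}
We may assume that the homotopy $\gamma_t(s)$ is smooth, and independent of $t$ near the boundary of $[0,1]^2$. A double point of some $\gamma_t$, or an intersection with $E$, is a solution of at least four equations in at most three unknowns. The same holds for a zero of $\partial_s\gamma_t$. After a perturbation, which does not change the area, all $\gamma_t$ are therefore embeddings, and meet $E$ only at their endpoints.

Let $A(t)$ be the area swept out up to time $t$; it vanishes for $t$ close to $0$ or $1$. Take a point in the stationary part of the arcs, close to but different from $\gamma_0(0)$. Choose a ball around that point which avoids $E$, and which meets all $\gamma_t$ in the same segment. Inside the ball, insert \eqref{eq:coil} with parameters $a(t) = \pm A(t)$ and $b(t)$. Here, $b$ equals $1$ on the support of $A$, and vanishes near $t = 0,1$. For the appropriate sign, the resulting isotopy, still written as $\gamma_t$, satisfies
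\begin{equation} \label{eq:no-flux}
\int_0^1 \omega(\partial_s\gamma_t, \partial_t\gamma_t)\, ds = 0 \quad \text{for all $t$.}
\end{equation}
Prescribe the one-jet of a function $K_t$ along $\gamma_t$ by $dK_t = \omega(\cdot,\partial_t\gamma_t)$ and $K_t(\gamma_t(0)) = 0$. By \eqref{eq:no-flux}, this jet vanishes near both endpoints. It therefore extends, smoothly in $t$, to a function with compact support in $U \setminus E$. The Hamiltonian isotopy of $K$ induces $\gamma_t$.
\end{proof}

\subsection{Collapsing a tree}
By a \emph{tree}, we mean a topologically embedded finite tree $T \subset \Int(M)$, whose open edges are smooth submanifolds. No regularity is required at the vertices.

\begin{lemma} \label{th:shrink}
Let $U \subset \Int(M)$ be an open neighbourhood of a tree $T$, and $B \subset U$ an open ball around a vertex $v$. Then there is a Hamiltonian with compact support in $U$, whose time-one map takes $T$ into $B$.
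\end{lemma}

\begin{proof}
First move all vertices into $B$, by a Hamiltonian isotopy supported in $U$. Do this in such a way that the trajectory of each vertex, continued inside $B$ to $v$, is homotopic in $U$ to the path in $T$ from that vertex to $v$. Let $T'$ be the resulting tree. Each of its edges is homotopic in $U$, relative to its endpoints, to a path in $B$.

Take one edge, and a compact subarc $\gamma_0$ of its interior, such that the rest of the edge and the endpoints of $\gamma_0$ lie in $B$. Let $E$ be the closure of $T' \setminus \gamma_0$. By general position, there is an embedded arc $\gamma_1 \subset B$ which agrees with $\gamma_0$ near the endpoints, and is otherwise disjoint from $E$. The two arcs are homotopic in $U$. After inserting a coil into $\gamma_1$, the homotopy has area zero. Lemma \ref{th:arc} now moves our edge into $B$ and leaves the other ones in place. Repeat this for each edge.
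\end{proof}

\begin{lemma} \label{th:collapse}
Let $\psi \in \overline{[\phi]}$, and let $T_1,\dots,T_r$ be disjoint trees with $\psi(T_i) = T_i$. Then there are a continuous map $\kappa: M \rightarrow M$ and an $f \in \overline{[\phi]}$, with $f\kappa = \kappa\psi$, such that:
\begin{align}
& \parbox[t]{29em}{$\kappa$ maps the $T_i$ to distinct points, and restricts to a symplectic diffeomorphism from the complement of the trees to the complement of those points.} \label{eq:kappa} \\
& \parbox[t]{29em}{$f$ is joined to $\psi$ by a path in $\overline{[\phi]}$.}
\end{align}
\end{lemma}

\begin{proof}
The construction takes place in an arbitrarily small neighbourhood of each tree, so we describe it for a single one, $T$. Set $\kappa_0 = \mathrm{id}$, and let $B_0$ be the given neighbourhood. Suppose that we have $\kappa_{j-1} \in \Ham$ with $\kappa_{j-1}(T) \subset B_{j-1}$. Choose an open neighbourhood $N_j$ of $T$, which lies within distance $1/j$ of $T$ and satisfies $\kappa_{j-1}(N_j) \subset B_{j-1}$. Choose a ball $B_j$ of diameter less than $1/j$ around a vertex of $\kappa_{j-1}(T)$, whose closure lies in $\kappa_{j-1}(N_j)$. Lemma \ref{th:shrink} gives an isotopy supported in $\kappa_{j-1}(N_j)$, which moves $\kappa_{j-1}(T)$ into $B_j$. Composing it with $\kappa_{j-1}$ defines $\kappa_t$ for $t \in [j-1,j]$.

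All changes after time $j$ take place inside $B_j$. Hence, $\kappa_t$ converges uniformly to a surjective map $\kappa$ as $t \rightarrow \infty$. The limit takes $T$ to the point $\bigcap_j \bar{B}_j$, which lies in each $\kappa_{j-1}(N_j)$; and it agrees with $\kappa_{j-1}$ outside $N_j$. This proves \eqref{eq:kappa}. Since $\kappa$ is a quotient map and $\psi$ permutes its fibres, there is a unique homeomorphism $f$ with $f\kappa = \kappa\psi$. Finally,
\begin{equation}
\mathrm{dist}(\kappa_t\psi(x), f\kappa_t(x)) \leq \mathrm{dist}(\kappa_t\psi(x), \kappa\psi(x)) + \mathrm{dist}(f\kappa(x), f\kappa_t(x)),
\end{equation}
and the right hand side goes to zero uniformly in $x$. Therefore, the path $\kappa_t\psi\kappa_t^{-1}$ converges to $f$. That path lies in $\overline{[\phi]}$, because $[\phi]$ is invariant under conjugation by $\Ham$.
\end{proof}

\section{Invariant arcs\label{sec:invariant}}

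We now take arcs which are invariant up to homotopy, and make them strictly invariant without affecting the periodic points of low period. The argument has a topological part, which determines how points are allowed to move; and a symplectic part, which produces a map obeying those constraints.

\subsection{The setup}
Fix $N \geq 1$. Let $P$ be the set of periodic points of $\phi$ with period at most $N$. We assume that it is finite and disjoint from $\partial M$, and write
\begin{equation}
X = \Int(M) \setminus P.
\end{equation}
Take a finite set $J$ with a permutation $\pi$, and set
\begin{equation}
Y = J \times \bR, \quad \bar{Y} = J \times [-\infty,\infty], \quad \sigma(j,s) = (\pi(j),s+1).
\end{equation}
Note that $\sigma$ has no periodic points in $Y$. Suppose that we are given a continuous map $\alpha: \bar{Y} \rightarrow \Int(M)$, such that:
\begin{equation} \label{eq:alpha}
\parbox{29em}{$\alpha$ takes the endpoints $\bar{Y} \setminus Y$ to $P$; and $\phi\alpha$ is homotopic to $\alpha\sigma$, relative to the endpoints.}
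\end{equation}

\begin{prop} \label{th:invariant}
After a homotopy relative to the endpoints, which makes $\alpha|Y$ into a smooth embedding $Y \rightarrow X$, there is a homeomorphism $g$ with the following properties.
\begin{align}
& \parbox[t]{29em}{$g$ fixes $P$ pointwise, and is a symplectic diffeomorphism of $M \setminus P$. It is joined to the identity by a path in the $C^0$-closure of $\Ham$.} \label{eq:g1} \\
& \parbox[t]{29em}{$g\phi\alpha = \alpha\sigma$.} \label{eq:g2} \\
& \parbox[t]{29em}{Every periodic point of $g\phi$ with period at most $N$ lies in $P$.} \label{eq:g3}
\end{align}
\end{prop}

The proof occupies the rest of this section.

\subsection{General position}
Perturb $\alpha|Y$ to a smooth embedding into $X$. It is automatically proper. By general position, we can also assume that
\begin{equation} \label{eq:generic-alpha}
\phi^k\alpha(y) = \alpha(y') \text{ for some } |k| \leq N+1 \;\; \Longrightarrow \;\; y = y'.
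\end{equation}
Indeed, for $y \neq y'$, the left hand side consists of at least four equations in two unknowns. Similarly, the homotopy from \eqref{eq:alpha} can be chosen so that it restricts to a smooth proper map
\begin{equation}
\left\{
\begin{aligned}
& H: Y \times [0,1] \longrightarrow X, \\
& H(y,0) = \phi\alpha(y), \\
& H(y,1) = \alpha\sigma(y).
\end{aligned}
\right.
\end{equation}
We call $c_y = H(\{y\} \times [0,1])$ the \emph{track} of $y$. As $y$ approaches an end of $Y$, its track shrinks to a point of $P$. By \eqref{eq:generic-alpha}, and because $\phi$ has no fixed points in $X$, the restriction of $H$ to the boundary is an embedding.

Say that two distinct points $z,z' \in Y \times [0,1]$ are \emph{linked} if $\phi^l H(z) = H(z')$ for some $|l| \leq N$. For $l = 0$, these are the double points of $H$. After a perturbation relative to the boundary, the following holds.
\begin{align}
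& \parbox[t]{29em}{No boundary point is linked to an interior point. There are at most countably many linked pairs of interior points, and those pairs are mutually disjoint.} \label{eq:linked} \\
& \parbox[t]{29em}{$H$ is an immersion. Its double points form a closed discrete subset of $Y \times [0,1]$.} \label{eq:double}
\end{align}
For \eqref{eq:linked}, the relevant counts are as follows. A boundary point and an interior point give three unknowns, and two interior points give four, in both cases subject to at least four equations. Three distinct interior points give six unknowns, subject to at least eight equations. For \eqref{eq:double}, recall that a generic map from a surface to a manifold of dimension at least four is an immersion with transverse double points. Those cannot accumulate, since $H$ is proper and has no double points on the boundary.

We still have the freedom to reparametrize $H$, which changes the tracks but preserves \eqref{eq:linked} and \eqref{eq:double}. Use a generic small diffeomorphism of $Y \times [0,1]$ which is the identity on the boundary. Since there are only countably many conditions, Baire's theorem lets us achieve that:
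\begin{equation} \label{eq:orbits}
\parbox{29em}{The $Y$-coordinates of the interior points which occur in linked pairs lie on pairwise distinct orbits of $\sigma$.}
\end{equation}

\subsection{Closed chains}
Given a subset $R \subset X \times X$, a \emph{closed $R$-chain} is a sequence of points $x_0,x_1,\dots,x_{6m} = x_0$ in $X$, with $1 \leq m \leq N$, such that
\begin{equation}
\left\{
\begin{aligned}
& x_{i+1} = \phi(x_i) && \text{if $i$ is divisible by $6$,} \\
& (x_i,x_{i+1}) \in R && \text{otherwise.}
\end{aligned}
\right.
\end{equation}
The number $6$ appears because $g$ will be a product of five maps. Let $R_H$ be the union of the diagonal and of all the sets $c_y \times c_y$.

\begin{lemma} \label{th:no-chain}
There are no closed $R_H$-chains.
\end{lemma}

\begin{proof}
Suppose that there is one. Since $\phi$ has no points of period at most $N$ in $X$, at least one step must be a jump along a track. For each such jump, choose a corresponding $y$, and preimages in $\{y\} \times [0,1]$ of its initial and final points. List the jumps in cyclic order. The final point $z = (y,t)$ of one jump and the initial point $z' = (y',t')$ of the next one satisfy $\phi^l H(z) = H(z')$. The numbers $l$ are nonnegative, and add up to $m$. By \eqref{eq:generic-alpha} and \eqref{eq:linked}, each such transition is of one of the following kinds:
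\begin{itemize}
\item[(i)] $z = z'$ and $l = 0$;
\item[(ii)] $z = (y,1)$, $z' = (\sigma y,0)$, and $l = 1$;
\item[(iii)] $z = (y,0)$, $z' = (\sigma^{-1}y,1)$, and $l = N$ (this happens if $\alpha(y)$ has period $N+1$);
\item[(iv)] $z$ and $z'$ form a linked pair of interior points.
\end{itemize}
Types (ii) and (iii) cannot both occur, because $m \leq N$. Hence, if a succession of transitions of types (i)--(iii) leads from some $y$ back to the same $y$, all of them are of type (i). If there were no transitions of type (iv), this would apply to the entire chain, and give $m = 0$.

So, consider a transition of type (iv), from $z$ to $z' = (y',t')$. Until the next transition of that type, the $Y$-coordinate stays on the $\sigma$-orbit of $y'$. By \eqref{eq:orbits}, that next transition starts at $z'$; and by \eqref{eq:linked}, it ends at $z$. By the previous observation, all transitions in between are of type (i). Continuing in this way around the chain, we find that $\phi^m H(z) = H(z)$. This is impossible, since $H(z) \in X$.
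\end{proof}

\begin{lemma} \label{th:no-chain-2}
There is a neighbourhood $R$ of $R_H$ in $X \times X$, such that there are no closed $R$-chains.
\end{lemma}

\begin{proof}
Because $H$ is proper, $R_H$ is closed, and both of its projections to $X$ are proper. Choose a closed neighbourhood $R_0$ of $R_H$ with the same property. Cover $X$ by a locally finite family of compact sets $C$. The closed $R_0$-chains which start in $C$ stay within a compact set $C^+$. By properness of both projections, the $C^+$ can be taken to form a locally finite family as well.

For each $C$, there is an $\epsilon_C > 0$ such that no closed $R_0$-chain starting in $C$ has all its jumps within distance $\epsilon_C$ of $R_H$. Otherwise, a limit of such chains would contradict Lemma \ref{th:no-chain}. Now take a neighbourhood $R \subset R_0$ of $R_H$, so small that each $R \cap (C^+ \times C^+)$ lies within distance $\epsilon_C$ of $R_H$. This is possible by local finiteness.
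\end{proof}

\subsection{Subdivision}
Divide $Y$ into compact intervals $I_i = [y_i,y_{i+1}]$, in a locally finite way. On each component of $Y$, the index runs over $\bZ$; we omit the component from the notation. Write $S_i = H(I_i \times [0,1])$. Choose the subdivision so fine that $S_i \times S_i \subset R$. By \eqref{eq:double}, we can also assume that each $I_i \times [0,1]$ contains at most one double point, and that there are none on $\{y_i\} \times [0,1]$. Then, each $S_i$ meets at most three others.

Take relatively compact open neighbourhoods $V_i \subset X$ of the $S_i$, such that:
\begin{align}
& \parbox[t]{29em}{$V_i \times V_i \subset R$.} \label{eq:v1} \\
& \parbox[t]{29em}{$V_i$ meets $V_j$ only if $S_i$ meets $S_j$.} \label{eq:v2} \\
& \parbox[t]{29em}{As $I_i$ approaches an end of $Y$, the set $V_i$ shrinks to the corresponding point of $P$.} \label{eq:v3}
\end{align}
By \eqref{eq:v2}, the intervals can be coloured with four colours, so that the $V_i$ of any one colour are disjoint. Finally, choose disjoint open neighbourhoods
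\begin{equation}
c_{y_i} \subset O_i \subset V_{i-1} \cap V_i,
\end{equation}
such that $O_i$ meets no $S_j$ other than $S_{i-1}$ and $S_i$.

\subsection{Construction of the map}
We will define $g = g_4g_3g_2g_1g_0$. Each factor is an infinite product of Hamiltonian diffeomorphisms, whose Hamiltonians have compact supports in disjoint open sets. For $g_0$, those sets are the $O_i$; for the other factors, they are the $V_i$ of one colour.

The map $g_0$ is built in three steps. First, use a Hamiltonian isotopy supported in $O_i$ to move the point $\phi\alpha(y_i)$ along its track, to $\alpha\sigma(y_i)$. Any two germs of embedded parametrized arcs at a point are related by a Hamiltonian isotopy supported in a small ball around that point. Therefore, we can arrange that $\gamma = g_0\phi\alpha$ agrees with $\alpha\sigma$ near each $y_i$. By construction, $\gamma|I_i$ is homotopic to $\alpha\sigma|I_i$ inside $V_i$, relative to the endpoints. Pick such a homotopy, and let $d_i$ be its area.

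Next, we remove those areas. Take a function supported in $O_i$, which is equal to a constant $a_i$ near $\gamma(y_i)$, and compose $g_0$ with the time-one maps of all these functions. The curve $\gamma$ is unchanged near the $y_i$. The area swept out by a path under a Hamiltonian flow is, up to sign, the difference of the values of the Hamiltonian at its endpoints. Hence, with a suitable overall choice of sign for the constants, the effect is
\begin{equation} \label{eq:coboundary}
d_i \longmapsto d_i + a_{i+1} - a_i.
\end{equation}
Each component of $Y$ is a line. We can therefore set $a_0 = 0$ and solve recursively in both directions, so that all the new areas are zero.

Lastly, we want to have
\begin{equation} \label{eq:disjoint}
\gamma(\Int(I_i)) \cap \alpha\sigma(I_j) = \emptyset \quad \text{for $i \neq j$.}
\end{equation}
Outside the sets $O_i$, the image of $\gamma$ agrees with that of $\phi\alpha$, which is disjoint from that of $\alpha$. Near the points $\gamma(y_i)$, the two embeddings $\gamma$ and $\alpha\sigma$ coincide. Hence, any failure of \eqref{eq:disjoint} takes place inside the $O_i$, and away from the $\gamma(y_i)$. It can be removed by general position, using small Hamiltonians with compact supports in $O_i \setminus \{\gamma(y_i)\}$. Those leave the areas unchanged. This completes the definition of $g_0$.

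Now go through the four colours in turn. For each interval $I_i$ of the current colour, apply Lemma \ref{th:arc} with $U = V_i$, to move $\gamma|I_i$ to $\alpha\sigma|I_i$. As $E$, take the part of $V_i$ which is covered by the other pieces of the curve, in their current position. Each of those pieces is either $\gamma|I_j$ or $\alpha\sigma|I_j$. The disjointness assumption of the lemma therefore follows from \eqref{eq:disjoint}, together with the fact that $\gamma$ and $\alpha\sigma$ are embeddings. Since the other pieces do not move, the assumptions remain valid at the later stages. This defines $g_1,\dots,g_4$, and \eqref{eq:g2} holds by construction.

The supports are locally finite in $M \setminus P$, so each factor is a symplectic diffeomorphism there. By \eqref{eq:v3}, it extends to a homeomorphism fixing $P$, which is the uniform limit of its finite subproducts. The same applies to the isotopy obtained by running the Hamiltonian isotopies in all the disjoint sets simultaneously. This proves \eqref{eq:g1}.

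By \eqref{eq:v1}, each of the five factors satisfies $(x,g_k(x)) \in R$ for all $x \in X$. A periodic orbit of $g\phi$ in $X$, of period at most $N$, would therefore give rise to a closed $R$-chain. That is excluded by Lemma \ref{th:no-chain-2}. Since $g$ is the identity near $\partial M$, we get \eqref{eq:g3}, which finishes the proof of Proposition \ref{th:invariant}.

\begin{remark}
The failure of smoothness at $P$ is essential. For an exact symplectomorphism, two fixed points joined by a smooth invariant arc have the same action. In our construction, the difference of the actions is accounted for by the constants $a_i$ from \eqref{eq:coboundary}. In general, these do not go to zero at both ends of $Y$, even though the supports of the associated Hamiltonians shrink to points.
\end{remark}

\section{Counting fixed points\label{sec:conclusion}}

What remains is to choose the arcs, and to combine Proposition \ref{th:invariant} with Lemma \ref{th:collapse}.

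\subsection{Nielsen classes}
We need a standard semicontinuity property.

\begin{lemma} \label{th:nielsen}
Suppose that a continuous map $f: M \rightarrow M$ has $k$ nonempty Nielsen classes. Then any sufficiently $C^0$-close map has at most $k$.
\end{lemma}

\begin{proof}
Cover $\mathrm{Fix}(f)$ by finitely many small balls centered at fixed points. For any two centers in the same Nielsen class, choose a path which shows that they are equivalent. If $f'$ is close to $f$, all its fixed points lie in our balls. The chosen paths, extended by short segments at both ends, are homotopic to their $f'$-images. Hence, two fixed points of $f'$ are equivalent whenever the corresponding centers are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $f \in \overline{[\phi]}$ has $k$ fixed points, it has at most $k$ nonempty Nielsen classes. By Lemma \ref{th:nielsen}, the same is true for nearby elements of $[\phi]$, so $k \geq \nu(\phi)$.

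For the converse, we may assume that $\phi$ itself has $\nu(\phi)$ nonempty Nielsen classes. By Lemma \ref{th:nielsen} and minimality, this remains true after a small Hamiltonian perturbation, so we can also assume that there are finitely many fixed points. For each class, list its points as $p_0,\dots,p_k$, and choose paths from $p_{i-1}$ to $p_i$ which are homotopic to their $\phi$-images. Together, these paths form a map $\alpha$ as in \eqref{eq:alpha}, with $N = 1$ and $\pi = \mathrm{id}$.

Apply Proposition \ref{th:invariant}. Afterwards, the paths belonging to one Nielsen class form a tree (a single point, if the class has one element), and the trees for different classes are disjoint. Each tree is invariant under $g\phi \in \overline{[\phi]}$, and their union contains all fixed points of that map. Lemma \ref{th:collapse} yields an $f \in \overline{[\phi]}$ with exactly one fixed point for each tree. Away from those points, $f$ is conjugate to $g\phi$ by a symplectic diffeomorphism, hence is itself a symplectic diffeomorphism. The path from $\phi$ to $f$ is provided by \eqref{eq:g1} and Lemma \ref{th:collapse}.
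\end{proof}

\begin{remark}
The same proof applies if $[\phi]$ is replaced by any union of Hamiltonian isotopy classes, such as a connected component of the symplectomorphism group of a closed manifold. The minimum in the definition of $\nu$ is then taken over that union.
\end{remark}

\subsection{Dehn twists}
\begin{proof}[Proof of Corollary \ref{th:twist}]
Let $\tau$ be the unperturbed product of twists. It is supported in the interior of disjoint closed tubular neighbourhoods $D_i$ of the spheres. Because the spheres have dimension and codimension at least two, each $D_i$ is simply connected, and the complement of their interiors is connected. That complement consists of fixed points, hence lies in a single Nielsen class. A fixed point inside $D_i$ can be joined to $\partial D_i$ by a path in $D_i$, and that path is homotopic to its $\tau$-image. So, $\tau$ has only one nonempty Nielsen class, and Lemma \ref{th:nielsen} shows that $\nu(\phi) \leq 1$. If $\mathit{HF}^*(\phi) \neq 0$, every element of $[\phi]$ has a fixed point by \eqref{eq:floer}, so that $\nu(\phi) = 1$. Now apply Theorem \ref{th:main}.
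\end{proof}

\subsection{Periodic points}
\begin{proof}[Proof of Theorem \ref{th:periodic}]
After composing $\phi$ with a Hamiltonian diffeomorphism, we may assume that it has a nondegenerate fixed point $p$. After a further generic perturbation, the set $P$ of points with period at most $N$ is finite. Take $J = P \setminus \{p\}$, with the permutation $\pi = \phi|J$. For each $q \in J$, let the corresponding component of $\alpha$ be any path from $p$ to $q$. Since $M$ is simply connected, \eqref{eq:alpha} holds.

Proposition \ref{th:invariant} turns these paths into the edges of a tree with center $p$. That tree is invariant under $g\phi$, and contains all its periodic points of period at most $N$. Collapse it by Lemma \ref{th:collapse}. For the resulting map $f$, the image of the tree is the only fixed point of $f,f^2,\dots,f^N$.
\end{proof}

\end{document}
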